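\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\title{A Short Proof of the Szarek--Werner Correlation Inequality\\ for Gaussian Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Szarek and Werner showed that a convex set $K$ and a layer
$L=\{x: a\le\langle x,u\rangle\le b\}$ satisfy $\mu(K\cap L)\ge\mu(K)\mu(L)$
for a Gaussian measure $\mu$, provided that their $\mu$-centroids have the same
component along $u$. We prove this in about a page. The only outside result needed is the
log-concavity of Gaussian measure. The rest is a comparison of a concave function with one
of its chords, together with the inequalities $\log y\le y-1\le y\log y$.
\end{abstract}

\section{Introduction}

Write $\mu_n$ for the standard Gaussian probability measure on $\R^n$. The Gaussian
correlation inequality says that
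\begin{equation}\label{gci}
\mu_n(K\cap L)\ge\mu_n(K)\,\mu_n(L)
\end{equation}
for origin-symmetric convex sets $K$ and $L$. Khatri [K] and \v{S}id\'ak [S] obtained it in
1967 when $L$ is a layer, that is, the region between two parallel hyperplanes. Pitt [P]
settled the planar case in 1977, and Royen [R] the general case in 2014. In 1997 Szarek and
Werner [S-W] found that, for layers, a condition on centroids can take the place of
symmetry. Their theorem is the subject of this note.

\medskip\noindent{\bf Theorem 1} (Szarek--Werner){\bf .} {\em Let $K\subseteq\R^n$ be convex and let
$L=\{x: a\le\langle x,u\rangle\le b\}$, where $u\ne0$ and $a,b\in\R$. Suppose that, for some
$c\in\R$,
$$\int_K(\langle x,u\rangle-c)\,d\mu_n(x)=\int_L(\langle x,u\rangle-c)\,d\mu_n(x)=0 .$$
Then $\mu_n(K\cap L)\ge\mu_n(K)\,\mu_n(L)$.}

\medskip Every Gaussian measure, centered or not, is an affine image of a standard one, so
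the theorem extends to all of them by taking preimages of $K$ and $L$. For confidence
regions it takes the following form.

\medskip\noindent{\bf Theorem 1A.} {\em For a Gaussian vector $(X_1,\dots,X_N,Y)$, consider
the events $A=\{X_1\le b_1,\dots,X_N\le b_N\}$ and $B=\{a\le Y\le b\}$. Suppose that
$$\mathbf E(Y\mid A)=\mathbf E(Y\mid B)\qquad\text{or}\qquad
\mathbf E(Y\mid A\cap B)=\mathbf E(Y\mid B),$$
the conditioning events having positive probability. Then
$\mathbf P(A\cap B)\ge\mathbf P(A)\,\mathbf P(B)$.}

\medskip The first condition is that of Theorem 1. The second is the one printed in
[S-W, Theorem 1A], and we deal with it in Remark 3.

The proof in [S-W] uses Ehrhard's inequality to pass to the plane and then reduces the
problem to a family of extremal regions. These are handled by a case analysis that needs a
sharpened bound on the Gaussian tail. More recently, Nakamura and Tsuji [N-T] proved
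(\ref{gci}) for any two convex sets with equal Gaussian centroids, answering a question from
[S-W]. Their argument develops an observation of E.~Milman [M] and rests on an inverse
Brascamp--Lieb inequality for centered log-concave functions; see [M-N-T] and [A] for further
results along these lines. Those works go far beyond layers, and their tools are
correspondingly heavier.

The proof below needs none of this machinery, and no Gaussian integral is computed or
estimated in it. The whole content is a statement about an essentially arbitrary measure on
the line. We prove it in Section 2 and deduce Theorem 1 in Section 3.

\medskip\noindent{\bf Proposition 2.} {\em Let $\nu$ be a probability measure on $\R$ with a
strictly positive density and a finite first moment. Let $f:\R\to[0,\infty)$ be bounded and
log-concave, and let $I=[a,b]$ with $a<b$. If
\begin{equation}\label{hyp}
\int_I t\,d\nu(t)=0\qquad\text{and}\qquad\int_\R tf(t)\,d\nu(t)=0,
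\end{equation}
then}
$$\int_I f\,d\nu\ \ge\ \nu(I)\int_\R f\,d\nu .$$

Several ingredients of the argument are borrowed. Slicing with log-concavity in place of
Ehrhard's inequality is the usual route to the symmetric case; [S-W, Remark 6] credits this
observation to Giannopoulos. A concave profile is compared with a line in [S-W, Lemma 7] as
well, though there the profile is Ehrhard's and the line is found by matching mass and moment.
Finally, as $I$ shrinks to a point, Proposition 2 becomes the known bound
$f(0)\ge\int f\,d\nu$ (see Spingarn [Sp] and V.~Milman and Pajor [M-P]), and our use of
$f\log f$ is adapted from the entropy proof of that bound. Other covariance inequalities
valid for all measures on the line can be found in [B-H-S].

\section{Log-concave functions on the line}

A function $f\ge0$ is log-concave if $\log f$, with values in $[-\infty,\infty)$, is concave.
The sets $\{f>0\}$ and $\{f\ge1\}$ are then intervals. We shall use the inequalities
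\begin{equation}\label{log}
\log y\ \le\ y-1\ \le\ y\log y\qquad(y\ge0,\ \ 0\log0=0),
\end{equation}
the left one on $I$ and the right one on $I^c=\R\setminus I$.

\medskip\noindent{\bf Proof of Proposition 2.} We may assume that $\int f\,d\nu>0$. By
(\ref{hyp}) we have $a<0<b$, and $f$ is positive somewhere on each side of $0$, hence near $0$.
So we can multiply $f$ by a positive constant to get
\begin{equation}\label{norm}
\int_I(f-1)\,d\nu=0 .
\end{equation}
The assertion now reads $\int_\R f\,d\nu\le1$, or equivalently
\begin{equation}\label{goal}
\int_{I^c}(f-1)\,d\nu\le0 .
\end{equation}
This is obvious if $f\le1$ on $I^c$. Otherwise, after reflecting $f$, $\nu$ and $I$ about $0$
if necessary, we have $f(z)>1$ for some $z>b$.

\smallskip\noindent{\em Step 1: the moment outside $I$.} The interval $\{f\ge1\}$ contains $z$,
and it meets $I$ by (\ref{norm}). Hence $f\ge1$ on $[b,z]$ and, with
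$s=\inf\{t\in I:f(t)\ge1\}$, we have $(t-s)(f(t)-1)\ge0$ for all $t\in I$. By (\ref{norm}) and
the first condition in (\ref{hyp}),
\begin{equation}\label{inside}
\int_I tf(t)\,d\nu=\int_I(t-s)(f(t)-1)\,d\nu\ge0 .
\end{equation}
The second condition in (\ref{hyp}) then gives
\begin{equation}\label{outside}
\int_{I^c}tf(t)\,d\nu\le0 .
\end{equation}
Since $(b,z]$ makes a positive contribution to this integral, $f$ must be positive somewhere
to the left of $a$. Therefore $f>0$ on $I$.

\smallskip\noindent{\em Step 2: the chord.} Let $mt+h$ be the affine function that agrees with
$\log f(t)$ at $t=a$ and $t=b$. By concavity,
$$\log f(t)\ge mt+h\ \ \text{on } I,\qquad\qquad \log f(t)\le mt+h\ \ \text{on } I^c .$$
On $I$, using (\ref{norm}), (\ref{log}) and (\ref{hyp}), we get
$$0=\int_I(f-1)\,d\nu\ \ge\ \int_I\log f\,d\nu\ \ge\ \int_I(mt+h)\,d\nu=h\,\nu(I).$$
Thus $h\le0$. Also $m\ge0$, because $mb=\log f(b)-h\ge0$ and $b>0$. On $I^c$ we now have
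$\log f(t)\le mt$, so (\ref{log}) and (\ref{outside}) yield
$$\int_{I^c}(f-1)\,d\nu\ \le\ \int_{I^c}f\log f\,d\nu\ \le\ m\int_{I^c}tf(t)\,d\nu\ \le\ 0 .$$
This is (\ref{goal}). \hfill$\Box$

\section{Proof of Theorem 1}

It remains to slice $K$ parallel to the layer. We use the classical log-concavity of Gaussian
measure (Pr\'ekopa [Pr]): for convex sets $C,D\subseteq\R^k$ and $0<\theta<1$,
\begin{equation}\label{prekopa}
\mu_k\big((1-\theta)C+\theta D\big)\ge\mu_k(C)^{1-\theta}\mu_k(D)^{\theta}.
\end{equation}

If $a\ge b$, then $\mu_n(L)=0$ and there is nothing to prove, so let $a<b$. After dividing
$u,a,b,c$ by the length of $u$ and rotating, we may assume that $u=e_1$. Put
$$K_t=\{y\in\R^{n-1}:(c+t,y)\in K\},\qquad f(t)=\mu_{n-1}(K_t);$$
for $n=1$ this means that $f$ is the indicator of the interval $K-c$. Convexity of $K$ gives
$K_{(1-\theta)s+\theta t}\supseteq(1-\theta)K_s+\theta K_t$, so $f$ is log-concave by
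(\ref{prekopa}). Clearly $0\le f\le1$.

Let $\nu$ be the law of $x_1-c$ under $\mu_n$, and let $I=[a-c,b-c]$. By Fubini's theorem, the
two hypotheses of Theorem 1 are exactly (\ref{hyp}), and
$$\mu_n(K\cap L)=\int_If\,d\nu,\qquad\mu_n(L)=\nu(I),\qquad\mu_n(K)=\int_\R f\,d\nu .$$
Proposition 2 completes the proof. \hfill$\Box$

\medskip\noindent{\bf Remark 3.} We check Theorem 1A, which is trivial if $Y$ is constant.
Otherwise, write the variables as affine functions of a standard Gaussian vector, so that $A$
becomes a convex set $K$ and $B$ a layer $L$. Under the first condition, Theorem 1 applies.

Under the second condition, define $f$, $\nu$ and $I$ as above, with $c$ given by the centroid
of $L$. Then $\int_It\,d\nu=\int_Itf(t)\,d\nu=0$ and $\int_If\,d\nu>0$. Normalize $f$ by
(\ref{norm}), and suppose that $f(z)>1$ for some $z\notin I$, say to the right of $I$. The
derivation of (\ref{inside}) is still valid, and now both integrals there vanish. This forces
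$f=1$ almost everywhere on $I$. But a concave function that vanishes at two points of $I$ is
nonpositive outside $I$, which contradicts $\log f(z)>0$. So $f\le1$ on $I^c$, and
(\ref{goal}) holds.

\medskip\noindent{\bf Remark 4.} For $u=e_1$, the same proof gives Theorem 1 with $\mu_n$
replaced by any product $\nu\otimes\rho$, where $\nu$ is as in Proposition 2 and $\rho$ is a
probability measure on $\R^{n-1}$ with a log-concave density. Indeed, [Pr] establishes
(\ref{prekopa}) for every such $\rho$.

\end{document}
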